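\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
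\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title{Adjoint functors and the flop-flop autoequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbacovi proved that a roof of triangulated categories whose two pull-push
functors are equivalences gives a four periodic semiorthogonal decomposition, and
that the flop-flop autoequivalence is the inverse twist of a conservative spherical
functor.

We give a short, self-contained proof. On the subcategory generated by the two sides
of the roof, the right adjoint of either pushforward is the pullback from the other
side, precomposed with an inverse flop functor. This can be checked on the two sides
themselves, and both the decomposition and the twist can be read off from it.
Neither compact generation nor Brown representability is needed.
\end{abstract}

\maketitle
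\tableofcontents

\section{Introduction}

Let $X_-\xleftarrow{p}\widehat X\xrightarrow{q}X_+$ be a roof over the two sides of
a flop. In good cases, beginning with the standard flops of \cite{BO95}, both
$q_*p^*$ and $p_*q^*$ are derived equivalences. They are usually not inverse to one
another, and their composite is called the \emph{flop-flop autoequivalence}. For a
class of flops with fibres of dimension at most one, Bodzenta and Bondal \cite{BB22}
explained it by a four periodic semiorthogonal decomposition (SOD) of the quotient
of $\Db(\widehat X)$ by the common kernel of $p_*$ and $q_*$. Barbacovi \cite{Bar20}
then showed that such a decomposition exists for formal reasons. The purpose of this
note is to simplify the proof of his theorem.

Following \cite{Bar20}, a \emph{flop-flop diagram} is a roof
\begin{equation}\label{eqn:roof}
  \cB_-\xleftarrow{\ \alpha_-\ }\cA\xrightarrow{\ \alpha_+\ }\cB_+
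\end{equation}
of enhanced triangulated categories in which $\alpha_\pm$ have fully faithful left
adjoints $\alpha_\pm^L$ and both functors
$\Phi_\pm=\alpha_\pm\alpha_\mp^L\colon\cB_\mp\to\cB_\pm$ are equivalences; compare
the flobers of \cite{BKS18}. We view $\cB_\pm$ as subcategories of $\cA$ through
$\alpha^L_\pm$. Put $\cK=\ker\alpha_-\cap\ker\alpha_+$, let $Q\colon\cA\to\cA/\cK$
be the quotient functor, and let $\oa_\pm\colon\cA/\cK\to\cB_\pm$ be the induced
functors.

\begin{thm}[Theorems \ref{thm:sod}, \ref{thm:quotient}, \ref{thm:spherical}]
\label{thm:main}
Let \eqref{eqn:roof} be a flop-flop diagram of cocomplete categories and continuous
functors. Then there is a four periodic SOD
\begin{equation}\label{eqn:sod-quotient}
  \cA/\cK=\gen{\ker\oa_-,\cB_-}=\gen{\cB_-,\ker\oa_+}
         =\gen{\ker\oa_+,\cB_+}=\gen{\cB_+,\ker\oa_-},
\end{equation}
and it is the image of a four periodic SOD of ${}^\perp\cK\subset\cA$ under the
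equivalence $Q\colon{}^\perp\cK\to\cA/\cK$. The restrictions
$\overline\Psi_\pm\colon\ker\oa_\mp\to\cB_\pm$ of $\oa_\pm$ are conservative and
spherical, and their twists satisfy
$T_{\overline\Psi_\pm}^{-1}\simeq\Phi_\pm\Phi_\mp$.
\end{thm}

This is \cite[Theorem 1.0.1]{Bar20},\footnote{The source of $\overline\Psi_\pm$ is
misprinted there as $\ker\oa_\pm$; we follow \cite[Theorem 2.1.5]{Bar20}.} without
the standing hypothesis of that paper that the categories are compactly generated.

The proof in \cite[\S2.1]{Bar20}, the only one we know in this generality, works
with the kernel components. It defines them by generators, proves that they are
compactly generated, and applies Brown representability to project onto them. It
then checks a semiorthogonality, identifies two different orthogonal complements
with $\cK$, restricts the resulting SODs to compact objects, and quotes
\cite[Proposition B.3]{BB22} for sphericity.

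We work with $\cB_\pm$ instead. On the cocomplete subcategory $\cC$ that they
generate, we show that
\begin{equation}\label{eqn:triple}
  \alpha_\pm^L\ \dashv\ \alpha_\pm\ \dashv\ \alpha_\pm^R:=\alpha_\mp^L\Phi_\pm^{-1}.
\end{equation}
The new adjunction only has to be tested on $\cB_-$ and $\cB_+$, where it restates
the hypotheses (Lemma~\ref{lem:adjoint}). Projecting alternately away from $\cB_-$
and $\cB_+$ shows that $\cA=\gen{\cK,\cC}$ (Lemma~\ref{lem:telescope}). The four
SODs are then the ones attached to the four adjunctions in \eqref{eqn:triple}, so
nothing has to be proved about generators of the kernels. Sphericity is checked
directly against the definition.

Several of the ideas come from earlier work. In the geometric setting, Barbacovi
observes that $p^*$ and the right adjoint of $q_*$ have the same image modulo $\cK$
\cite[proof of Theorem 2.2.2]{Bar20}. He deduces this from his main theorem; our
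contribution is to prove it first, in the form \eqref{eqn:triple}, and to derive the
theorem from it. Full faithfulness of $\Phi_\pm$ enters Lemma~\ref{lem:adjoint} much
as it enters \cite[Lemma 2.1.10]{Bar20}. Lemma~\ref{lem:telescope} is an instance of
the usual construction of a localisation by a telescope \cite{Bou79}, \cite{BN93},
arranged like von Neumann's alternating projections. The passage from a four
periodic SOD to a spherical functor, whose twist and cotwist are composites of
mutations, is due to Halpern-Leistner and Shipman \cite[Theorem 3.11]{HLS16}; see
also \cite[\S3]{KS14} and \cite[Appendix B]{BB22}. We reprove the case we need.

Bounded derived categories are not cocomplete, and \cite{Bar20} treats them by
reduction to the unbounded theorem. Here too \eqref{eqn:triple} can be proved
directly.

\begin{thm}[Theorem \ref{thm:right-adjoints}, Corollary \ref{cor:bounded}]
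In any flop-flop diagram in which $\alpha_\pm$ have right adjoints, the SOD
\eqref{eqn:sod-quotient} and the assertions of Theorem~\ref{thm:main} about
$\overline\Psi_\pm$ hold. This contains the bounded case
\cite[Theorem 1.0.2]{Bar20}.
\end{thm}

We end with an example showing that the quotient by $\cK$ cannot be omitted.

\subsection*{Notations and Conventions}
Categories are triangulated, linear over a field $k$, and enhanced, say as stable
$\infty$-categories. Functors are exact and enhanced. Thus natural transformations
have functorial cones, and whether one is invertible, or is the counit of an
adjunction, can be tested in the homotopy category. Subcategories are strictly full
and triangulated, and $\im$ denotes the essential image. \emph{Cocomplete} means
having all direct sums (for a subcategory: closed under them), \emph{continuous}
means preserving them, and \emph{conservative} means having zero kernel. The
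homotopy colimit of a sequence $E_1\to E_2\to\cdots$ is the cone of
$1-\mathrm{shift}$ on $\bigoplus E_n$.

We write $\cT=\gen{\cU,\cV}$ if $\Hom(\cV,\cU)=0$ and every $E\in\cT$ lies in a
triangle $V\to E\to U$ with $V\in\cV$ and $U\in\cU$. We use two elementary facts,
see \cite[\S1]{BK89} and \cite[Chapter 9]{Nee01}.
\begin{itemize}
\item[(F1)] If $\alpha\colon\cT\to\cB$ has a fully faithful left adjoint, the cone
of the counit gives $\cT=\gen{\ker\alpha,\im\alpha^L}$. If it has a fully faithful
right adjoint, the cone of the unit gives $\cT=\gen{\im\alpha^R,\ker\alpha}$.
\item[(F2)] If $\cT=\gen{\cU,\cV}$, then $\cV={}^\perp\cU$. The projection
$\cT\to\cU$ is left adjoint to the inclusion and has kernel $\cV$. The projection
$\cT\to\cV$ is right adjoint to the inclusion and has kernel $\cU$. The inclusions
and projections induce mutually inverse equivalences $\cU\simeq\cT/\cV$ and
$\cV\simeq\cT/\cU$.
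\end{itemize}

For a functor $\Psi$ with adjoints $\Psi^L\dashv\Psi\dashv\Psi^R$, the twist and
cotwist are defined by the triangles $\Psi\Psi^R\to\id\to T_\Psi$ and
$C_\Psi\to\id\to\Psi^R\Psi$. As in \cite{AL17}, $\Psi$ is \emph{spherical} if
\begin{itemize}
\item[(S1)] $T_\Psi$ is an equivalence;
\item[(S2)] $C_\Psi$ is an equivalence;
\item[(S3)] the composite $\Psi^LT_\Psi[-1]\to\Psi^L\Psi\Psi^R\to\Psi^R$ is invertible;
\item[(S4)] the composite $\Psi^R\to\Psi^R\Psi\Psi^L\to C_\Psi\Psi^L[1]$ is invertible.
\end{itemize}
By \cite[Theorem 1.1]{AL17} any two of these imply the others. We check all four, so
that our proof does not depend on that theorem.

\section{Flop-flop = inverse twist, via adjoints}

\subsection{General case}\label{sect:general}
Let \eqref{eqn:roof} be a flop-flop diagram of cocomplete categories and continuous
functors. Let $\cC\subset\cA$ be the smallest cocomplete subcategory containing
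$\cB_-$ and $\cB_+$, and put
\[
  \cS_+=\cC\cap\ker\alpha_-,\qquad \cS_-=\cC\cap\ker\alpha_+ .
\]

\begin{thm}\label{thm:sod}
We have $\cA=\gen{\cK,\cC}$, and there is a four periodic SOD
\begin{equation}\label{eqn:sod}
  {}^\perp\cK=\cC=\gen{\cS_+,\cB_-}=\gen{\cB_-,\cS_-}
                 =\gen{\cS_-,\cB_+}=\gen{\cB_+,\cS_+}.
\end{equation}
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:telescope} below, and it gives
$\cC={}^\perp\cK$. By Lemma~\ref{lem:adjoint} below, $\alpha_\pm|_{\cC}$ has a fully
faithful left adjoint with image $\cB_\pm$ and a fully faithful right adjoint with
image $\cB_\mp$. Its kernel is $\cS_\mp$. Now apply (F1).
\end{proof}

We deduce the rest of Theorem~\ref{thm:main} before proving the two lemmas, which
depend on nothing else in this section.

\begin{thm}\label{thm:quotient}
The functor $Q$ restricts to an equivalence $\cC\to\cA/\cK$ which carries
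\eqref{eqn:sod} to \eqref{eqn:sod-quotient}.
\end{thm}

\begin{proof}
It is an equivalence by (F2). Since $\oa_\mp Q=\alpha_\mp$, it takes $\cS_\pm$ onto
$\ker\oa_\mp$.
\end{proof}

\begin{thm}\label{thm:spherical}
The functors $\Psi_\pm=\alpha_\pm|_{\cS_\pm}\colon\cS_\pm\to\cB_\pm$, and hence the
functors $\overline\Psi_\pm$, are conservative and spherical, with inverse twists
$\Phi_\pm\Phi_\mp$.
\end{thm}

\begin{proof}
By symmetry it suffices to treat $\Psi=\Psi_+$. Its kernel is $\cC\cap\cK=0$. Let
$i\colon\cS_+\to\cC$ and $j\colon\cS_-\to\cC$ be the inclusions. The first, fourth
and second SODs in \eqref{eqn:sod} give triangles of endofunctors of $\cC$
\begin{equation}\label{eqn:triangles}
  \alpha_-^L\alpha_-\to\id\to ii^L,\qquad
  ii^R\to\id\to\alpha_-^R\alpha_-,\qquad
  jj^R\to\id\to\alpha_+^R\alpha_+,
\end{equation}
with $\alpha^R_\pm$ as in \eqref{eqn:triple}. Here $i^L$ and $j^R$ kill $\cB_-$, and
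$i^R$ kills $\cB_+$. The adjoints of $\Psi=\alpha_+i$ are $\Psi^L=i^L\alpha_+^L$ and
$\Psi^R=i^R\alpha_+^R$.

(S1) Applying $\alpha_+(-)\alpha_+^R$ to the second triangle gives the triangle
defining the twist. So, by \eqref{eqn:triple},
\[
  T_\Psi\simeq(\alpha_+\alpha_-^R)(\alpha_-\alpha_+^R)
        \simeq\Phi_-^{-1}\Phi_+^{-1}=(\Phi_+\Phi_-)^{-1}.
\]

(S2) Applying $i^R(-)i$ to the third triangle gives the triangle defining the
cotwist, so $C_\Psi\simeq(i^Rj)(j^Ri)$. By \eqref{eqn:sod} and (F2), this is the
composite of the equivalences
\[
  \cS_+\simeq\cC/\cB_-\simeq\cS_-\simeq\cC/\cB_+\simeq\cS_+ .
\]

(S3) Evaluate at an object $B$, and put $Y=\alpha_+^RB$, which lies in $\cB_-$. The
second triangle gives a map $\delta\colon Z\to ii^RY$ with cone $Y$, where
$Z=\alpha_-^R\alpha_-Y[-1]$ lies in $\cB_+$. Let
$\varepsilon\colon\alpha_+^L\alpha_+\to\id$ be the counit. Under $i^Li\simeq\id$,
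the map in (S3) is $i^L$ applied to
\[
  \varepsilon_{ii^RY}\circ\alpha_+^L\alpha_+(\delta)=\delta\circ\varepsilon_Z .
\]
The map $\varepsilon_Z$ is invertible because $Z\in\cB_+$, and $i^L(\delta)$ is
invertible because $i^LY=0$.

(S4) Put $X=\alpha_+^LB$. The first triangle gives a map $u\colon X\to ii^LX$ with
cone in $\cB_-$. Let $\partial\colon\alpha_+^R\alpha_+\to jj^R[1]$ be the connecting
map of the third triangle. Under $B\simeq\alpha_+X$, the map in (S4) is $i^R$
applied to
\[
  \partial_{ii^LX}\circ\alpha_+^R\alpha_+(u)=jj^R(u)[1]\circ\partial_X .
\]
The map $j^R(u)$ is invertible because $j^R$ kills $\cB_-$, and $i^R(\partial_X)$ is
invertible because $i^RX=0$.
\end{proof}

It remains to prove the two lemmas.

\begin{lem}\label{lem:telescope}
We have $\cA=\gen{\cK,\cC}$.
\end{lem}

\begin{proof}
The subcategory ${}^\perp\cK$ is cocomplete and contains $\cB_\pm$ by adjunction, so
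$\Hom(\cC,\cK)=0$. Put $\pi_\pm=\cone(\alpha_\pm^L\alpha_\pm\to\id)$, so that
$\alpha_\pm\pi_\pm=0$. Given $E\in\cA$, form the sequence
\[
  E\to E_1=\pi_-E\to E_2=\pi_+E_1\to E_3=\pi_-E_2\to\cdots .
\]
Each arrow has its cone in $\cB_-$ or $\cB_+$, so $F_n=\cone(E\to E_n)[-1]$ lies in
$\cC$. Taking homotopy colimits gives a triangle
\[
  \hocolim F_n\to E\to\hocolim E_n
\]
whose first term lies in $\cC$. The functor $\alpha_-$ kills $E_n$ for odd $n$, and
$\alpha_+$ kills $E_n$ for even $n$. Hence both kill every map $E_n\to E_{n+1}$.
Being continuous, both kill $\hocolim E_n$, which therefore lies in $\cK$.
\end{proof}

\begin{lem}\label{lem:adjoint}
The functor $\alpha_\pm^R=\alpha_\mp^L\Phi_\pm^{-1}$ is right adjoint to
$\alpha_\pm\colon\cC\to\cB_\pm$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\alpha_+$. Consider the objects $E\in\cA$ for which
\[
  \alpha_+\colon\Hom(E,F)\longrightarrow\Hom(\alpha_+E,\alpha_+F)
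\]
is bijective for all $F\in\cB_-$. They form a cocomplete subcategory, by the five
lemma and the continuity of $\alpha_+$. It contains $\cB_+$: for $E=\alpha_+^LB$ the
unit $B\to\alpha_+E$ is invertible and identifies the map with the adjunction
bijection. It contains $\cB_-$, because $\alpha_+$ restricts there to the fully
faithful functor $\Phi_+$. So it contains $\cC$. Now take
$F=\alpha_-^L\Phi_+^{-1}B$. Then $\alpha_+F\simeq B$, and we obtain
$\Hom(E,\alpha_+^RB)\simeq\Hom(\alpha_+E,B)$, naturally in $E\in\cC$ and $B$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
In \cite{Bar20}, $\cS_\pm$ is defined as the cocomplete subcategory generated by
$\pi_\mp\cB_\pm$. The two definitions agree, because $\pi_\mp$ is continuous, kills
$\cB_\mp$, and maps $\cC$ onto $\cC\cap\ker\alpha_\mp$. Thus \eqref{eqn:sod} is the
same SOD of ${}^\perp\cK$ as the one constructed there.
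\end{rmk}

\subsection{Bounded derived categories}
This subsection is not needed for Theorem~\ref{thm:main}. We now make no assumption
about direct sums.

\begin{thm}\label{thm:right-adjoints}
Let \eqref{eqn:roof} be a flop-flop diagram in which $\alpha_\pm$ have right
adjoints $r_\pm$. Then \eqref{eqn:sod-quotient} holds, and $\overline\Psi_\pm$ are
conservative and spherical, with inverse twists $\Phi_\pm\Phi_\mp$.
\end{thm}

\begin{proof}
We have $\im\alpha_\pm^L\subset{}^\perp\cK$ and $\im r_\pm\subset\cK^\perp$. The
functor $Q$ is bijective on $\Hom(E,F)$ whenever $E\in{}^\perp\cK$ or
$F\in\cK^\perp$ (\cite[Lemma 9.1.5]{Nee01} and its dual). Hence
$Q\alpha_\pm^L\dashv\oa_\pm\dashv Qr_\pm$, and $Q\alpha_\pm^L$ is fully faithful.

Consider the unit $\eta\colon\alpha_-^L\to r_+\alpha_+\alpha_-^L=r_+\Phi_+$. In an
adjoint triple, one outer functor is fully faithful if and only if the other is. So
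$r_+$ is fully faithful, and $\alpha_+(\eta)$ is invertible. Under
$\id\simeq\alpha_-\alpha_-^L$, the map $\alpha_-(\eta)$ is the unit of
$\Phi_+\dashv\alpha_-r_+$, which is invertible because $\Phi_+$ is an equivalence.
Thus $\cone(\eta)$ takes values in $\cK$, and
$Qr_+\simeq Q\alpha_-^L\Phi_+^{-1}$. The same holds with the signs exchanged.

We have proved \eqref{eqn:triple} on $\cA/\cK$, so (F1) gives
\eqref{eqn:sod-quotient}. The proof of Theorem~\ref{thm:spherical} used only
\eqref{eqn:triple}, the resulting SODs and the vanishing of the common kernel. It
therefore applies with $\cA/\cK$ in place of $\cC$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $X_-\xleftarrow{p}\widehat X\xrightarrow{q}X_+$ be proper maps of finite Tor
dimension between separated $k$-schemes of finite type. Suppose that the derived
functors $p_*$ and $q_*$ form a flop-flop diagram on $\Dqc$. Then their restrictions
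to the bounded derived categories of coherent sheaves satisfy the hypotheses of
Theorem~\ref{thm:right-adjoints}. The resulting inverse twists are $q_*p^*p_*q^*$ on
$\Db(X_+)$ and $p_*q^*q_*p^*$ on $\Db(X_-)$.
\end{cor}

\begin{proof}
For such a map $f$, the functors $f^*$ and $f_*$ preserve $\Db$. By Grothendieck
duality so does the right adjoint $f^\times$ of $f_*$ \cite[Lemma 3.12]{Nee18}. The
inverses of $q_*p^*$ and $p_*q^*$ on $\Dqc$ are their right adjoints $p_*q^\times$
and $q_*p^\times$. These preserve $\Db$, so the restricted functors are still
equivalences.
\end{proof}

\section{An example}

We show that before passing to the quotient, the restriction of $\alpha_+$ to
$\ker\alpha_-$ need not be spherical.\footnote{The last sentence of
\cite[Theorem 2.1.5]{Bar20}, which is not part of the main theorem there, concerns
functors defined on the unreduced kernels. As printed, these functors are zero. The
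example shows that the sentence cannot be read as a statement about
$\alpha_\pm|_{\ker\alpha_\mp}$.} Consider the local Atiyah flop, with
$X_\pm=\Tot(\cO_{\mathbb P^1}(-1)^{\oplus2})$ and
$\widehat X=\Tot(\cO_{\mathbb P^1\times\mathbb P^1}(-1,-1))$. Let
$D=\mathbb P^1\times\mathbb P^1\subset\widehat X$ be the zero section, on which $p$
and $q$ restrict to the first and second projections. Then $K=\cO_D(-1,-1)$ lies in
$\cK$, and $S=\cO_D(0,-1)$ lies in $\ker p_*$.

The functor $\Psi'=q_*|_{\ker p_*}$ has left adjoint $\pi_-q^*$, and the exact
sequence
\[
  0\to p^*\cO(1)\to q^*\cO(-1)\to S\to0
\]
shows that $S\simeq\pi_-q^*\cO(-1)$. If $\Psi'$ were spherical, (S1) and (S3) would
give $S\simeq(\Psi')^RB$ for some $B$, and so $\Hom(K,S)\simeq\Hom(q_*K,B)=0$. But
$\Hom(K,S)=H^0(D,\cO_D(1,0))=k^2$.

\begin{thebibliography}{BKS18}

\bibitem[AL17]{AL17}
R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors},
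J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.

\bibitem[Bar20]{Bar20}
F.~Barbacovi, \emph{Spherical functors and the flop-flop autoequivalence},
arXiv:2007.14415. Numbering refers to the version in which the general case is
treated in \S2.1.

\bibitem[BB22]{BB22}
A.~Bodzenta and A.~Bondal, \emph{Flops and spherical functors},
Compos. Math. \textbf{158} (2022), 1125--1187; arXiv:1511.00665.

\bibitem[BK89]{BK89}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and
mutations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1183--1205.

\bibitem[BKS18]{BKS18}
A.~Bondal, M.~Kapranov and V.~Schechtman, \emph{Perverse schobers and birational
geometry}, Selecta Math. (N.S.) \textbf{24} (2018), 85--143.

\bibitem[BN93]{BN93}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories},
Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[BO95]{BO95}
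A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties},
arXiv:alg-geom/9506012.

\bibitem[Bou79]{Bou79}
A.~K.~Bousfield, \emph{The localization of spectra with respect to homology},
Topology \textbf{18} (1979), 257--281.

\bibitem[HLS16]{HLS16}
D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via
geometric invariant theory}, Adv. Math. \textbf{303} (2016), 1264--1299.

\bibitem[KS14]{KS14}
M.~Kapranov and V.~Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[Nee01]{Nee01}
A.~Neeman, \emph{Triangulated categories}, Annals of Mathematics Studies 148,
Princeton University Press, 2001.

\bibitem[Nee18]{Nee18}
A.~Neeman, \emph{The relation between Grothendieck duality and Hochschild homology},
in: $K$-Theory (Mumbai, 2016), Hindustan Book Agency, 2018, 91--126.

\end{thebibliography}

\end{document}
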